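# Neumann Anderson Hamiltonians on Lipschitz domains in the full subcritical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Anderson Hamiltonian with renormalised Neumann boundary conditions on every bounded Lipschitz domain, for stationary potentials that satisfy a spectral gap inequality and may be arbitrarily close to critical. The counterterms are the usual constant and a deterministic function on the boundary. For three-dimensional white noise on $C^{1,\alpha}$ domains and Lipschitz polyhedra, this function can be taken to be the constant $|\log\varepsilon|/(8\pi)$. On these domains this proves a conjecture of Matsuda and van Zuijlen. We also show that the Neumann and Dirichlet operators have the same integrated density of states.

## 1. Introduction

Let $\xi$ be a stationary random distribution on $\mathbb R^d$ of regularity just below $-2+\delta$, where $\delta>0$. We study the Anderson Hamiltonian
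$$-\Delta-\xi$$
on a bounded domain with reflecting boundary. To define it, one mollifies $\xi$ and adds diverging counterterms. A constant suffices for Dirichlet boundary conditions. For Neumann boundary conditions a further divergence appears at $\delta=1/2$, and power counting allows more and more of them as $\delta\downarrow0$. We show that all of them can be removed by a deterministic term on the boundary.

Sections 1.1–1.3 discuss earlier work and the techniques. The results are stated in Section 1.4, and Section 1.5 explains the idea of the proof.

### 1.1 Construction of Anderson Hamiltonians

For white noise in two and three dimensions, the operator was constructed on tori by Allez and Chouk [AC] and by Gubinelli, Ugurcan and Zachhuber [GUZ], on boxes by Labbé [La], and on the whole space by Hsu and Labbé [HsL]. Chouk and van Zuijlen [CvZ] included Neumann conditions on two-dimensional boxes.

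Matsuda and van Zuijlen [MvZ] treated general bounded domains. Their Dirichlet theorem covers every $\delta>0$. Their Neumann theorem needs $\delta>1/2$ and an additional assumption on the noise at the boundary, so it excludes three-dimensional white noise. At the end of [MvZ, Section 3.1] they conjecture that a boundary renormalisation is needed beyond this range. For that noise they propose a logarithmically divergent Robin constant.

The conjecture is motivated by Gerencsér and Hairer [GH], who solved the parabolic Anderson model on the three-dimensional cube and found the constant $|\log\varepsilon|/(8\pi)$. This is the closest earlier result. It concerns flat faces and the borderline value $\delta=1/2$. Recently Ferdinand, Mackowiak and Minguella [FMM] constructed Anderson-type operators in the full subcritical regime on the torus and on $\mathbb R^d$, where there is no boundary. Their bibliography also lists a work on the subcritical dynamical $\Phi^4$ model with boundary, which we have not seen.

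In this work we allow every $\delta>0$ and every bounded Lipschitz domain.

### 1.2 Spectral properties

The integrated density of states (IDS) for singular potentials is constructed in [MvZ] from Dirichlet eigenvalues. Under the Neumann assumption of that paper, it is also the limit of the normalised Neumann counting functions. We extend the latter statement to the renormalised operators.

### 1.3 Techniques

Several ingredients come from earlier work.

- The exponential transformation is used as in [HL, GUZ, MvZ].
- Controlling fluctuations by a spectral gap inequality, and expectations by counterterms, is the strategy of [LOTT, HS].
- Integrating relevant and irrelevant terms from opposite ends of a flow goes back to Polchinski [Po]. It was developed for singular equations by Duch [Du]. A comparison with a translation-invariant flow also appears in [FMM].
- Projecting a divergent function onto the boundary is an idea from [GH]. To estimate the error on Lipschitz domains we use the translation method of Savaré [Sa].
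- The localisation argument for the IDS follows [DIM, MvZ].

The new point is to apply these ideas to the Riccati equation (1.3) below, with its mass as the flow parameter. The induction then closes in the supremum norm. It needs neither regularity structures nor Schauder estimates at the boundary.

### 1.4 Main results

**Assumption 1.1.** Let $d\ge2$ and $\delta\in(0,1)$, and let $\xi$ be a centred stationary random tempered distribution. There is a separable Hilbert space $\mathfrak h$ of signed Radon measures, on which translations act as a strongly continuous unitary group, with the following properties.

(I) *Subcriticality.* $|h|(B(x,r))\le Cr^{d-2+\delta}\|h\|_{\mathfrak h}$ for all $h\in\mathfrak h$, $x\in\mathbb R^d$ and $r\le1$.

(II) *Spectral gap.* For $p\in[2,\infty)$, every polynomial $F$ in finitely many variables $\xi(\varphi)$ belongs to $L^p(\mathbb P)$, and
$$\|F-\mathbb EF\|_p\le C_p\Big\|\sup_{\|h\|_{\mathfrak h}\le1}|\partial_hF|\Big\|_p .$$
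Here $\partial_h$ is the derivative with respect to $\xi$ in the direction $h$.

We fix $\rho\in\mathcal S(\mathbb R^d)$ with $\int\rho=1$, and put $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$ and $\xi_\varepsilon=\rho_\varepsilon*\xi$ for $\varepsilon\in(0,1]$.

**Example 1.2.** Let $\xi$ be Gaussian, and suppose that its covariance $\gamma$ is a measure on $B(0,3)$ with $|\gamma|(B(0,r))\lesssim r^{d-4+2\delta}$ for $r\le3$. Take for $\mathfrak h$ the Cameron–Martin space. Then (II) is the Gaussian $L^p$ Poincaré inequality [Pi]. For $\varphi$ supported in $B(x,r)$ we have
$$|h(\varphi)|^2\le\|h\|_{\mathfrak h}^2\,\mathbb E[\xi(\varphi)^2]\lesssim\|h\|_{\mathfrak h}^2\|\varphi\|_\infty^2\,r^{2d-4+2\delta},$$
which gives (I). This covers all the explicit examples of [MvZ]. In particular it covers:

- white noise for $d=2,3$;
- $\gamma(x)=|x|^{-a}$ with $0<a<\min\{d,4\}$;
- $\gamma(x)=\prod_i|x_i|^{-a_i}$ with $a_i\in(0,1)$ and $a=\sum_ia_i<4$.

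For the last two families, the Neumann theorem of [MvZ] requires $a<3$.

**Definition 1.3.** Let $U$ be a bounded Lipschitz domain with surface measure $\sigma$ and outer normal $\nu$. Given $c_\varepsilon\in\mathbb R$ and $b\in L^\infty(\partial U)$, let $\mathcal H_\varepsilon^{\mathrm N,U}[b]$ be the operator on $L^2(U)$ associated with
$$u\mapsto\int_U\big(|\nabla u|^2-(\xi_\varepsilon-c_\varepsilon)u^2\big)+\int_{\partial U}b\,u^2\,d\sigma,\qquad u\in H^1(U).$$
For a bounded open set $O$, let $\mathcal H_\varepsilon^{\mathrm D,O}$ be $-\Delta-\xi_\varepsilon+c_\varepsilon$ with Dirichlet conditions. For $m\geq 1$ and $W\in C(\overline U)$ we write
$$\mathcal E_{m,W}(u)=\int e^{2W}|\nabla(e^{-W}u)|^2-m\int Wu^2. \tag{1.1}$$

The first result is the construction of the operator.

**Theorem 1.4.** *Impose Assumption 1.1. There are constants $c_\varepsilon$ and, for every bounded Lipschitz domain $U$, deterministic functions $b_\varepsilon\in L^\infty(\partial U)$ such that the following hold.*

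*(a) As $\varepsilon\downarrow0$, $\mathcal H^{\mathrm N,U}_\varepsilon[b_\varepsilon]$ converges in norm resolvent sense, in probability, to a self-adjoint operator $\mathcal H^{\mathrm N,U}$ with compact resolvent. Each eigenvalue converges in probability. The limit does not depend on $\rho$.*

*(b) Almost surely there are $m\ge1$ and $W\in C(\overline U)$ with $|W|\le1$ such that $\mathcal H^{\mathrm N,U}$ is associated with $\mathcal E_{m,W}$ on $e^WH^1(U)$.*

*(c) For open $O\subseteq U$, $\mathcal H_\varepsilon^{\mathrm D,O}$ converges in the same sense to the operator $\mathcal H^{\mathrm D,O}$ associated with $\mathcal E_{m,W}$ on $e^WH_0^1(O)$.*

*(d) If $\delta>1/2$, one can take $b_\varepsilon=0$.*

Part (b) shows that the boundary counterterm does not drive the operator to the Dirichlet one.

Suppose that $\xi$ also satisfies the construction assumption of [MvZ], with constants $c'_\varepsilon$. Then the principal Dirichlet eigenvalue converges with either choice of constants, so $c_\varepsilon-c'_\varepsilon$ converges. In that case we may, and do, take $c_\varepsilon=c_\varepsilon'$.

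The second result identifies the counterterm for white noise. We call a bounded Lipschitz domain *piecewise regular* if there are $\alpha\in(0,1)$ and $r:\partial U\to(0,1]$ with $\log r\in L^2(\sigma)$ such that
$$|\nu(w)-\nu(z)|\le\big(|w-z|/r(z)\big)^\alpha\qquad\text{for a.e. }z,w\in\partial U. \tag{1.2}$$
For $C^{1,\alpha}$ domains this holds with constant $r$. For Lipschitz polyhedra, take $r(z)$ to be a small multiple of the distance from $z$ to the other faces.

**Theorem 1.5.** *Let $\xi$ be white noise on $\mathbb R^3$ and let $U$ be piecewise regular.*

*(a) $\mathcal H_\varepsilon^{\mathrm N,U}\big[\frac{|\log\varepsilon|}{8\pi}\big]$ converges in norm resolvent sense, in probability, together with its eigenvalues. The limit has form domain $e^WH^1(U)$ for some $W\in C(\overline U)$.*

*(b) There is a bounded function $A_\rho$ on the unit sphere, constant if $\rho$ is radial, such that the limit of $\mathcal H_\varepsilon^{\mathrm N,U}\big[\frac{|\log\varepsilon|}{8\pi}+A_\rho(\nu)\big]$ exists and does not depend on $\rho$.*

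*(c) The principal eigenvalue of $\mathcal H_\varepsilon^{\mathrm N,U}[0]$ tends to $-\infty$ in probability.*

The last result concerns the IDS. Let $U_L=LU$, and let $\boldsymbol N^{\mathrm D}(U_L,\lambda)$ and $\boldsymbol N^{\mathrm N}(U_L,\lambda)$ count the eigenvalues $\le\lambda$ of the limits constructed in Theorem 1.4.

**Theorem 1.6.** *Impose Assumption 1.1 and let $U$ be a bounded Lipschitz domain. Almost surely, for all $\lambda\in\mathbb R$ and $\mu,\kappa>0$, as $L\to\infty$ in $\mathbb N$,*
$$\boldsymbol N^{\mathrm D}(U_L,\lambda)\le\boldsymbol N^{\mathrm N}(U_L,\lambda)\le\boldsymbol N^{\mathrm D}(U_L,\lambda+\mu)+O(L^{d-1+\kappa}).$$
*In particular, if $|U_L|^{-1}\boldsymbol N^{\mathrm D}(U_L,\cdot)$ converges vaguely, as it does under the construction and ergodic assumptions of [MvZ], then $|U_L|^{-1}\boldsymbol N^{\mathrm N}(U_L,\cdot)$ has the same limit.*

**Remark 1.7.** In Theorem 1.4 we do not claim that $b_\varepsilon$ is constant. It depends on an auxiliary exponent and on a choice of boundary charts, and so may the limit. Assumption 1.1 replaces the abstract construction assumption of [MvZ]; we do not derive one from the other. Noises rougher than white noise in dimensions two and three are not covered.

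### 1.5 Ideas behind the construction

Let $V=\xi_\varepsilon-c_\varepsilon-b_\varepsilon\sigma$, viewed as a measure on $\overline U$. Suppose that $W$ solves, in the weak Neumann sense,
$$(m-\Delta)W=V+|\nabla W|^2. \tag{1.3}$$
Then the form of $-\Delta-V$ is exactly (1.1). No derivative of $W$ appears there once $u=e^Wv$ is substituted, so it suffices to prove that $W$ converges uniformly.

The linearisation of (1.3) is
$$m-\Delta-2\nabla W\cdot\nabla=m-e^{-2W}\operatorname{div}(e^{2W}\nabla\,\cdot\,).$$
Its inverse depends analytically on $W\in C(\overline U)$. Hence the derivatives of $W$ with respect to $\xi$ and to $m$ are controlled by the supremum norm of $W$, and neither involves the counterterms explicitly.

We expand $W$ in powers of the noise. The derivative in $\xi$ bounds the fluctuations of each coefficient, and the derivative in $m$ bounds its expectation. Finally, an ordinary differential equation in $m$ turns finitely many coefficients into an exact solution.

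### 1.6 Outline

Section 2 collects linear estimates, two of which are proved in Appendix A. Section 3 constructs the stochastic terms. Section 4 is deterministic and treats the symmetric forms. Section 5 proves the main theorems.

### 1.7 Notation

We fix $U$ and let $D=U_L$ with $L\ge1$, and $d_D=\operatorname{dist}(\cdot,\partial D)$. The corresponding objects on $\mathbb R^d$, where boundary terms are absent, carry a bar. They are restricted to $D$ when necessary.

For $m\ge1$ we always put $\ell=m^{-1/2}$. Dilation by $\ell^{-1}$ turns $(U_L,m)$ into $(U_{L/\ell},1)$.

Constants in $\lesssim$ are independent of $L$, $\varepsilon$, the masses and the spatial variables. Constants in $\lesssim_\varepsilon$ may also depend on $\varepsilon$ and $L$. The letter $\eta$ denotes a small positive constant that may decrease from line to line. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, $p<\infty$, and $\|\cdot\|_\infty$ for the spatial supremum norm.

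## 2. Function spaces and Green's functions

### 2.1 Morrey norms

**Definition 2.1.** Let $\beta\in(0,\delta]$ be the exponent of Lemma 2.2 below. For a continuous function $u$, a signed measure $\mu$ and a vector field $F$ on $\overline D$, put $B_x=B(x,\ell)\cap\overline D$ and
$$|u|_x=\sup_{B_x}|u|,\qquad |\mu|_{K,x}=\sup\,(\ell/r)^\beta r^{2-d}|\mu|(B(y,r)),$$
$$|F|_{M,x}=\sup\,(\ell/r)^\beta\Big(r^{2-d}\int_{B(y,r)\cap D}|F|^2\Big)^{1/2},\qquad |u|_{X,x}=|u|_x+\ell^\beta[u]_{C^\beta(B_x)}+|\nabla u|_{M,x}.$$
The unlabelled suprema run over balls $B(y,r)\subseteq B(x,\ell)$.

A *weight* is a function $\omega>0$ such that $\log\omega$ is $(4\ell)^{-1}$-Lipschitz. For each of the four norms we set $\|\cdot\|_{\bullet,\omega}=\sup_x|\cdot|_{\bullet,x}/\omega(x)$. We omit $\omega$ if it equals $1$.

The definitions give
$$\begin{gathered}|v\mu|_{K,x}\le|v|_x|\mu|_{K,x},\qquad |vF|_{M,x}\le|v|_x|F|_{M,x},\qquad |mv|_{K,x}\lesssim|v|_x,\\ |\nabla u\cdot\nabla v|_{K,x}\le|u|_{X,x}|v|_{X,x},\qquad |b\sigma|_{K,x}\lesssim\ell\|b\|_\infty\mathbf 1_{\{d_D(x)\le\ell\}}.\end{gathered} \tag{2.1}$$
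For $\omega_x=e^{\eta|\cdot-x|/\ell}$, a covering argument gives
$$\|\cdot\|_{\bullet,\omega_x}\lesssim\sum_{y\in(\ell/4d)\mathbb Z^d}e^{-\eta|x-y|/\ell}\,|\cdot|_{\bullet,y}. \tag{2.2}$$
We use (2.2) to pass from moments of local norms to moments of weighted norms.

**Lemma 2.2.** *There is $\beta\in(0,\delta]$ with the following property, on $D$ and on $\mathbb R^d$. If $\omega$ is a weight and $\|\mu\|_{K,\omega}+\|F\|_{M,\omega}<\infty$, there is a unique $u=G_m[\mu+\operatorname{div}F]$ with $\|u\|_{X,\omega}<\infty$ such that*
$$\int_D(mu\psi+\nabla u\cdot\nabla\psi)=\int\psi\,d\mu-\int_DF\cdot\nabla\psi$$
*for all compactly supported $\psi\in H^1(D)\cap C(\overline D)$. Moreover, $\|u\|_{X,\omega}\lesssim\|\mu\|_{K,\omega}+\|F\|_{M,\omega}$.*

The proof is in Appendix A.1. The kernel of $G_m$ is $\int_0^\infty e^{-mt}p_t\,dt$, where the Neumann heat kernel satisfies
$$p_t(x,y)\lesssim(1\wedge t)^{-d/2}e^{-c|x-y|^2/t}. \tag{2.3}$$
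For $U$ this is [Da, Theorem 3.2.9], and for $U_L$ it follows by scaling.

### 2.2 The linearised equation

Put $A_vu=G_m[\operatorname{div}(v\nabla u)-mvu]$. By (2.1) and Lemma 2.2,
$$\|A_vu\|_{X,\omega\omega'}\lesssim\|v\|_{\omega'}\|u\|_{X,\omega}$$
whenever $\omega\omega'$ is a weight. The equation
$$\int_De^{2w}(mu\psi+\nabla u\cdot\nabla\psi)=\int e^{2w}\psi\,d\mu\quad\text{for all }\psi \tag{2.4}$$
is equivalent to $u=G_m[e^{2w}\mu]+A_{e^{2w}-1}u$. For small $\|w\|_\infty$ it is therefore solved by
$$u=R_m(w)\mu:=\sum_{j\ge0}(A_{e^{2w}-1})^jG_m[e^{2w}\mu].$$

Consequently there are $a_0\in(0,1]$ and $\Lambda>0$, independent of $m$ and $L$, with the following properties. The map
$$\Phi_m(w)=-R_m(w)(mw) \tag{2.5}$$
is analytic and uniformly bounded from the ball $\{\|w\|_\infty<2a_0\}$ of $C(\overline D;\mathbb C)$ into $X$. On $\{\|w\|_\infty\le a_0\}$ it is $\Lambda$-Lipschitz for the supremum norm.

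Expanding the exponentials gives $R_m(w)=\sum_{n\geq0}T_n(w,\dots,w)$, where $T_0=G_m$ and $T_n$ is $n$-linear. The term $T_n(w_1,\dots,w_n)\mu$ is a finite linear combination of expressions $A_{v_1}\cdots A_{v_j}G_m[v_0\mu]$. Here the $v_i$ are monomials in which, altogether, each of $w_1,\dots,w_n$ occurs once.

**Lemma 2.3.** *For each $n$ and all sufficiently small $\eta$, on $D$ and on $\mathbb R^d$,*
$$|T_n(w_1,\dots,w_n)\mu|_{X,x}\lesssim\|\mu\|_{K,\omega_x}\prod_i\|w_i\|_{\omega_x}.$$
*If $w_i$ and $\mu$ are given on $\mathbb R^d$, then*
$$|(T_n-\bar T_n)(w_1,\dots,w_n)\mu|_{X,x}\lesssim e^{-\eta d_D(x)/\ell}\|\mu\|_{K,\omega_x}\prod_i\|w_i\|_{\omega_x}.$$

*Proof.* Take $(n+2)\eta\le1/4$. The first bound follows by iterating the estimate for $A_v$, because $\omega_x(x)=1$.

For the second, let $\bar u=\bar G_m[\mu+\operatorname{div}F]$ and $\chi=\min\{1,d_D/\ell\}\mathbf 1_D$. Testing the equation for $\bar u$ with $\chi\psi$ gives
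$$\chi\bar u=G_m\big[\chi\mu-(F+\nabla\bar u)\cdot\nabla\chi+\operatorname{div}(\chi F-\bar u\nabla\chi)\big].$$
We have $|F\cdot\nabla\chi|_{K,x}\lesssim|F|_{M,x}$ and $|\bar u\nabla\chi|_{M,x}\lesssim|\bar u|_x$. On $D$, both $1-\chi$ and $\nabla\chi$ are supported in $\{d_D\le\ell\}$. Lemma 2.2 therefore yields
$$\|G_m[\mu+\operatorname{div}F]-\bar u\|_{X,\,\omega e^{-\eta d_D/\ell}}\lesssim\|\mu\|_{K,\omega}+\|F\|_{M,\omega}$$
for $\omega=\omega_x^j$, $j\le n+1$. Now replace the factors $\bar G_m$ in $\bar T_n$ by $G_m$, one at a time. ∎

### 2.3 Moving mass to the boundary

Cover $\partial U$ by finitely many cylinders $C_j$ in which $U$ is the region above a Lipschitz graph in a direction $e_j$. Choose $\chi_j\in C_c^\infty(C_j)$ with $\sum_j\chi_j=1$ near $\partial U$. For $D=U_L$ we use the dilated cylinders and cutoffs. For $g$ bounded on $D$, define
$$Sg(z)=\sum_j\mathbf 1_{C_j}(z)\,|e_j\cdot\nu(z)|\int_0^\infty(\chi_jg)(z+te_j)\,dt,\qquad z\in\partial D.$$

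**Lemma 2.4.** *Let $s\ge1$ and $|g|\le e^{-\eta\sqrt s\,d_D}$. Then $\|Sg\|_\infty\lesssim s^{-1/2}$. For each $\kappa\in(0,1)$ there is $\eta'>0$ such that, with $E=e^{-\eta'\sqrt m\,d_D}$,*
$$\begin{aligned}|G_m[(Sg)\sigma]|&\lesssim(ms)^{-1/2}E&&\text{for all }m\ge1,\\ |G_mg|&\lesssim(ms)^{-1/2}E&&\text{for }m\le s,\\ |G_m[g-(Sg)\sigma]|&\lesssim s^{-1}(s/m)^\kappa E&&\text{for }m\le s.\end{aligned}$$

The proof is in Appendix A.2.

## 3. The stochastic terms

### 3.1 Definition and two identities

Fix an irrational $\theta\in(0,\delta)$, with $\theta>1/2$ if $\delta>1/2$. Put
$$V_1=\xi_\varepsilon,\qquad V_k=-c_k-b_k\sigma\quad(k\ge2).$$
The deterministic terms $c_k\in\mathbb R$ and $b_k\in L^\infty(\partial D)$ depend on $\varepsilon$ and are chosen below. Define $W_k=W_k^m$ recursively by
$$W_k=G_m\Big[V_k+\sum_{i+j=k}\nabla W_i\cdot\nabla W_j\Big]. \tag{3.1}$$
Define $\bar W_k$ on $\mathbb R^d$ in the same way, without the $b_k$. The formal series $W(t)=\sum_{k\ge1}t^kW_k$ solves (1.3) with potential $\sum_kt^kV_k$.

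By stationarity and (II), local suprema of $\xi_\varepsilon$ and of its derivatives have all moments. Induction using (2.1), (2.2) and Lemma 2.2 gives the crude bounds
$$\big\||W_k|_{X,x}\big\|_p\lesssim_\varepsilon\ell^2+\ell e^{-\eta d_D(x)/\ell},\qquad\big\||\bar W_k|_{X,x}\big\|_p\lesssim_\varepsilon\ell^2. \tag{3.2}$$

**Lemma 3.1.** *On $D$ and on $\mathbb R^d$,*
$$\partial_hW_k=P_k(\rho_\varepsilon*h),\qquad P_k:=\sum_{n\ge0}\ \sum_{j_1+\dots+j_n=k-1}T_n(W_{j_1},\dots,W_{j_n}), \tag{3.3}$$
$$m\partial_mW_k=-\sum_{n\ge0}\ \sum_{j_0+\dots+j_n=k}T_n(W_{j_1},\dots,W_{j_n})(mW_{j_0}). \tag{3.4}$$
*The right-hand side of (3.4) is the coefficient of $t^k$ in $\Phi_m(W(t))$.*

*Proof.* Each $W_k$ is a polynomial in $\xi_\varepsilon$. It is continuously differentiable in $m$ because $\partial_mG_m=-G_m^2$. Let $Y$ be either derivative of $W(t)$. By (3.1),
$$Y=G_m[\mu+2\nabla W(t)\cdot\nabla Y]$$
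as formal series, with $\mu=t\rho_\varepsilon*h$ or $\mu=-W(t)$ respectively.

The coefficients of $e^{2W(t)}\psi$ are admissible test functions. Testing with this series cancels the drift and gives (2.4) with $w=W(t)$ and $u=Y$. Since $e^{2W(t)}-1$ has no constant term, iteration gives $Y=R_m(W(t))\mu$. ∎

Inequality (II) applies to linear combinations of point values of $W_k$ and $\bar W_k$, also for different $\varepsilon$ and $\rho$. Indeed, such a value is a continuous polynomial of $\xi_\varepsilon$ for a norm $\|\cdot\|_{\omega_x}$. Replace $\xi_\varepsilon$ by its piecewise linear interpolation on a finite grid. As the grid grows and its mesh tends to zero, the polynomial converges in $L^p(\mathbb P)$. Its derivative converges in $L^p(\mathbb P;\mathfrak h^*)$, because (I) bounds $\rho_\varepsilon*h$ in $C^1(\mathbb R^d)$ uniformly for $\|h\|_{\mathfrak h}\le1$.

### 3.2 Choice of the counterterms

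**Definition 3.2.** A family $Y=Y^{m,\varepsilon}$ of random functions has *order $a$* if $\||Y|_x\|_p\lesssim\ell^a$ for every $p$. It has *boundary order $a$* if, for some $\eta>0$ and every $p$,
$$\big\||Y|_x\big\|_p\lesssim\ell^ae^{-\eta d_D(x)/\ell}.$$
It *converges* if there is $Y^{m,0}$, independent of $\rho$, such that $\||Y^{m,\varepsilon}-Y^{m,0}|_x\|_p\to0$ as $\varepsilon\downarrow0$ for all fixed $m,L,x,p$.

**Lemma 3.3.** *Let $a>0$, $a\ne1$. Let $g^s=g^{s,\varepsilon}$, $s\ge1$, be deterministic and jointly measurable, with $|g^s|\lesssim s^{-a/2}e^{-\eta\sqrt s\,d_D}$. Suppose that $g^s$ converges pointwise in $D$ to a limit independent of $\rho$.*

*If $a>1$, put $b=0$. If $a<1$, assume that $\int_1^\infty\|Sg^s\|_\infty ds<\infty$ for each $\varepsilon$, and put $b=-\int_1^\infty Sg^s\,ds$. Then*
$$J^m=G_m[b\sigma]+\int_m^\infty G_mg^s\,ds$$
*has boundary order $a$ and converges.*

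*Proof.* For $a>1$, use Lemma 2.4 and $\int_m^\infty s^{-a/2}(ms)^{-1/2}ds\lesssim m^{-a/2}$. For $a<1$, write
$$J^m=-\int_1^mG_m[(Sg^s)\sigma]\,ds+\int_m^\infty G_m[g^s-(Sg^s)\sigma]\,ds.$$
By Lemma 2.4 with $\kappa=a/4$, this is bounded by $E$ times a multiple of
$$\int_1^ms^{-a/2}(ms)^{-1/2}ds+\int_m^\infty s^{-1-a/2}(s/m)^{a/4}ds\lesssim m^{-a/2}.$$

For fixed $s$, both $g^s$ and $Sg^s$ converge in every $L^q$ with $q<\infty$. By Hölder's inequality and $\beta<1$, the measures $g^s$ and $(Sg^s)\sigma$ then converge in $K$. So the integrands converge uniformly on $\overline D$, and dominated convergence applies. ∎

**Proposition 3.4.** *One can choose $c_k$, independent of the domain and zero for $k\theta>2$, and $b_k$, zero for $k\theta>1$, such that for every $k$:*

- *$\bar W_k$ has order $k\theta$ and converges;*
- *$W_k-\bar W_k$ has boundary order $k\theta$ and converges.*

*Proof.* Assume the claim for all indices below $k$.

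*Step 1: fluctuations.* We combine Lemma 2.3 with multilinearity, (2.2) and Hölder's inequality. To compare $P_k$ with $\bar P_k$, first replace each $W_j$ by $\bar W_j$ and then $T_n$ by $\bar T_n$. This gives
$$\Big\|\sup_{\|\mu\|_K\le1}|\bar P_k\mu|_{X,x}\Big\|_p\lesssim\ell^{(k-1)\theta},\qquad\Big\|\sup_{\|\mu\|_K\le1}|(P_k-\bar P_k)\mu|_{X,x}\Big\|_p\lesssim\ell^{(k-1)\theta}e^{-\eta d_D(x)/\ell}.$$
The same argument shows that $P_k$ and $\bar P_k$ converge in these norms.

By (I) and $\beta\le\delta$, we have $\|h\|_K+\|\rho_\varepsilon*h\|_K\lesssim\ell^\delta\|h\|_{\mathfrak h}$. Put $Y=\bar W_k-\mathbb E\bar W_k$. By (3.3) and (II), for $y,y'\in B_x$,
$$\|Y(y)\|_p\lesssim\ell^{k\theta},\qquad\|Y(y)-Y(y')\|_p\lesssim\ell^{k\theta}(|y-y'|/\ell)^\beta.$$
Kolmogorov's chaining argument shows that $Y$ has order $k\theta$. In the same way, the centred part of $W_k-\bar W_k$ has boundary order $k\theta$.

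The operators $h\mapsto\rho_\varepsilon*h$ are averages of translations. They are uniformly bounded on $\mathfrak h$, and their adjoints converge strongly to the identity. Hence the functional $h\mapsto\partial_hW_k(y)$ converges in $L^p(\mathbb P;\mathfrak h^*)$ to a limit independent of $\rho$.

Applying (II) to differences, $W_k(y)-\mathbb EW_k(y)$ converges in $L^p(\mathbb P)$, again to a limit independent of $\rho$. The uniform increment bounds upgrade this to convergence in the sense of Definition 3.2. The same holds for $\bar W_k$. Since $W_1$ and $\bar W_1$ are centred, the case $k=1$ is complete.

*Step 2: an equation for the expectation.* Let $k\ge2$ and $u^m=\mathbb EW_k^m$. Separating the term $n=0$ in (3.4) gives
$$m\partial_mu^m=-mG_mu^m+f^m,\qquad f^m=-\mathbb E\sum_{n\ge1}\ \sum_{j_0+\dots+j_n=k}T_n(W_{j_1},\dots,W_{j_n})(mW_{j_0}).$$
Only indices below $k$ occur in $f^m$. By stationarity, $\bar f^m$ is constant in space. As in Step 1, $\bar f^m$ has order $k\theta$, the difference $g^m=f^m-\bar f^m$ has boundary order $k\theta$, and both converge.

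Each term of $f^m$ has at least two factors, so (3.2) also gives
$$|\bar f^m|\lesssim_\varepsilon m^{-2},\qquad|g^m|\lesssim_\varepsilon m^{-2}+m^{-1}e^{-\eta\sqrt m\,d_D},\qquad\|Sg^m\|_\infty\lesssim_\varepsilon m^{-3/2}. \tag{3.5}$$

Fix $m$ and put $B_s=I+(s-m)G_m$. The resolvent identity reads $B_sG_s=G_m$. It implies
$$\partial_s(B_su^s)=\frac1sB_sf^s,\qquad B_su^s=G_m\Big[V_k+\mathbb E\sum_{i+j=k}\nabla W_i^s\cdot\nabla W_j^s\Big].$$
Summing (3.2) over balls of radius $s^{-1/2}$ shows that the last expectation is $O_\varepsilon(s^{-1/2})$ in $L^1(D)$. Since $G_m$ is bounded on $L^1(D)$, we get $B_su^s\to G_mV_k$ in $L^1(D)$ as $s\to\infty$. Therefore
$$u^m=G_mV_k-\int_m^\infty B_sf^s\,\frac{ds}s.$$
On $\mathbb R^d$ the corresponding expectation is a constant of size $O_\varepsilon(s^{-1})$, so the same formula holds there. As $G_m1=1/m$, we obtain
$$m\bar u^m=-c_k-\int_m^\infty\bar f^s\,ds, \tag{3.6}$$
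$$u^m-\bar u^m=-G_m[b_k\sigma]-\int_m^\infty G_mg^s\,ds-\int_m^\infty(I-mG_m)g^s\,\frac{ds}s. \tag{3.7}$$

*Step 3: the counterterms.* If $k\theta<2$, put $c_k=-\int_1^\infty\bar f^sds$, which is finite by (3.5). Then $m\bar u^m=\int_1^m\bar f^sds$. If $k\theta>2$, put $c_k=0$. In both cases $|\bar f^s|\lesssim s^{-k\theta/2}$ and (3.6) give $|\bar u^m|\lesssim m^{-k\theta/2}$. Moreover, $\bar u^m$ converges by dominated convergence.

Choose $b_k$ by Lemma 3.3 with $a=k\theta$; its integrability hypothesis holds by (3.5). The sum of the first two terms in (3.7) then has boundary order $k\theta$ and converges. For $s\ge m$, Lemma 2.2 gives
$$|(I-mG_m)g^s|\lesssim s^{-k\theta/2}e^{-\eta\sqrt m\,d_D}.$$
So the third term has the same two properties. ∎

**Corollary 3.5.** *Let $\zeta=\theta/4$ and $[\![W_k]\!]=\sup_{m\ge1}m^{k\zeta}\|W_k^m\|_\infty$. For all large $p$ we have $\mathbb E[\![W_k]\!]^p\lesssim L^d$. As $\varepsilon\downarrow0$, $W_k$ converges for this norm in $L^p(\mathbb P)$, to a limit independent of $\rho$.*

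*Proof.* By (3.4) and Lemma 2.3, $m\partial_mW_k$ also has order $k\theta$ and converges. Cover $D$ by $O((L/\ell)^d)$ balls of radius $\ell$. This gives
$$\big\|\,\|W_k^m\|_\infty+\|m\partial_mW^m_k\|_\infty\big\|_p\lesssim L^{d/p}m^{d/(2p)-2k\zeta}.$$
For $p>2d/\theta$, insert this into
$$[\![W_k]\!]\le\|W_k^1\|_\infty+\int_1^\infty m^{k\zeta}\big(k\zeta\|W_k^m\|_\infty+\|m\partial_mW_k^m\|_\infty\big)\frac{dm}m.$$
For the convergence, apply the last inequality to differences and use dominated convergence. ∎

## 4. Analysis of symmetric forms

This section is deterministic. A *potential* is a real measure $V=v\,dx+b\sigma$ on $\overline D$ with $v$ and $b$ bounded. A solution of (1.3) is a real $W\in X$ with $W=G_m[V+|\nabla W|^2]$.

### 4.1 The exponential transformation

**Lemma 4.1.** *(a) If $W$ solves (1.3), the form $\int|\nabla u|^2-\int u^2dV$ on $H^1(D)$ equals $\mathcal E_{m,W}$ on $e^WH^1(D)$.*

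*(b) If $W_{(i)}\to W$ in $C(\overline D)$, the operators associated with $\mathcal E_{m,W_{(i)}}$ converge in norm resolvent sense to the one associated with $\mathcal E_{m,W}$. They have compact resolvents, and their eigenvalues converge.*

*Both statements also hold with $H_0^1(O)$, for open $O\subseteq D$, in place of $H^1(D)$. If $d=3$, part (b) remains true after adding terms $\int b_{(i)}u^2d\sigma$ with $b_{(i)}$ convergent in $L^2(\sigma)$.*

*Proof.* (a) For $u\in H^1(D)\cap C(\overline D)$, test (1.3) with $u^2$. This gives
$$\int|\nabla u|^2-\int u^2dV=\int|\nabla u-u\nabla W|^2-m\int Wu^2=\mathcal E_{m,W}(u).$$
The space $H^1(D)\cap C(\overline D)$ is invariant under multiplication by $e^{\pm W}$, so it is a core for both closed forms. In the Dirichlet case use $H^1(O)\cap C_c(O)$.

(b) Define $\mathcal B_W:H^1\to(H^1)^*$ by
$$\langle\mathcal B_Wv,\psi\rangle=\int e^{2W}\big(\nabla v\cdot\nabla\psi+(\lambda-mW)v\psi\big).$$
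It is coercive for large $\lambda$ and depends norm-continuously on $W\in C(\overline D)$. The resolvent at $-\lambda$ is $e^W\mathcal B_W^{-1}e^W$. This operator is compact and norm-continuous in $W$, which gives the claims.

If $d=3$, the trace maps $H^1(D)$ into $L^4(\sigma)$. Hence $\int be^{2W}v\psi\,d\sigma$ is norm-continuous in $(b,W)\in L^2(\sigma)\times C(\overline D)$. Splitting $b$ into a bounded part and a part small in $L^2(\sigma)$ shows that coercivity persists for large $\lambda$. ∎

### 4.2 Solving the Riccati equation

Fix $N$ with $(N+1)\zeta\ge\Lambda+2$, where $\Lambda$ is the Lipschitz constant of (2.5).

**Proposition 4.2.** *There is $C_0$, independent of $L$, with the following property. Let $V_k$ be potentials with $V_k=0$ for $k\zeta>1/2$, and define $W_k^m$ by (3.1). Suppose that $Z\ge1$ and $[\![W_k]\!]\le Z^k$ for $k\le N$. Then (1.3) with*
$$V=\sum_kV_k,\qquad m=m_0:=C_0Z^{N+1}$$
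*has a solution with $\|W\|_\infty\le1$.*

*Suppose that a sequence of such data has a common $Z$, and that its terms $W_k^m$ converge uniformly on $\overline D$ for each $m$ and $k\le N$. Then the solutions can be chosen to converge uniformly.*

*Proof.* *Step 1: an approximate flow.* Put $\widetilde W^m=\sum_{k\le N}W_k^m$ and $z=Zm^{-\zeta}$. If $C_0$ is large and $m\ge m_0$, then $z\le a_0/4$ and $\|\widetilde W^m\|_\infty\le a_0/3$.

The function $t\mapsto\Phi_m(\sum_{k\le N}t^kW_k^m)$ is analytic and uniformly bounded for $|t|\le a_0/(2z)$. The proof of (3.4) applies to any potentials $V_k$, so its Taylor polynomial of degree $N$ is $\sum_{k\le N}t^km\partial_mW_k^m$. Cauchy's estimate at $t=1$ gives, for $C_0$ large and $m\ge m_0$,
$$\|m\partial_m\widetilde W^m-\Phi_m(\widetilde W^m)\|_\infty\le Cz^{N+1}\le m^{-\Lambda-1}. \tag{4.1}$$

*Step 2: an exact solution at a very large mass.* At mass $M$, (2.1) gives $\|V_k\|_K\le C_VM^{-1/2}\le C_VM^{-k\zeta}$ for every nonzero $V_k$. The numbers $x_k=M^{k\zeta}\|W_k^M\|_X$ thus satisfy
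$$x_k\le C\Big(C_V+\sum_{i+j=k}x_ix_j\Big).$$
Comparison with the Catalan recursion yields $x_k\le(C'_V)^k$, uniformly in $M$. Hence, for all sufficiently large $M\geq m_0$, the series $W^M=\sum_kW_k^M$ converges in $X$ and solves (1.3) at mass $M$. Moreover,
$$\|W^M-\widetilde W^M\|_\infty\le C_V''M^{-\Lambda-2}\le M^{-\Lambda-1}.$$
The threshold for $M$ depends on the $V_k$, but it will not enter the final bound.

*Step 3: lowering the mass.* Solve $m\partial_mW^m=\Phi_m(W^m)$ in $C(\overline D)$ backwards from $m=M$. As long as $m\ge m_0$ and $\|W^m\|_\infty\le a_0$, Gronwall's inequality and (4.1) give
$$\|W^m-\widetilde W^m\|_\infty\le\Big(\frac Mm\Big)^\Lambda M^{-\Lambda-1}+\int_m^M\Big(\frac sm\Big)^\Lambda s^{-\Lambda-1}\frac{ds}s=m^{-\Lambda-1}. \tag{4.2}$$
For $C_0\ge3/a_0$ this keeps $\|W^m\|_\infty\le2a_0/3$. So the solution exists on all of $[m_0,M]$.

The map $(m,w)\mapsto\Phi_m(w)$ is continuous into $X$, so $m\mapsto W^m$ is $C^1$ in $X$. Its derivative is $Y=-R_m(W)W$. For a test function $\psi$,
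$$\partial_m\int\big(mW\psi+\nabla W\cdot\nabla\psi-|\nabla W|^2\psi\big)=\int W\psi+\int\big(mY\psi+\nabla Y\cdot\nabla\psi-2\psi\nabla W\cdot\nabla Y\big).$$
This vanishes by (2.4), tested with $e^{-2W}\psi$. Thus $W^m$ solves (1.3) for every $m\in[m_0,M]$, and we take $W=W^{m_0}$.

*Step 4: convergence.* For a sequence of data, choose starting masses $M_i\to\infty$. Fix $s\ge m_0$. For large $i$ and $j$, Gronwall's inequality on $[m_0,s]$ and (4.2) give
$$\|W_{(i)}^{m_0}-W_{(j)}^{m_0}\|_\infty\le s^\Lambda\big(\|\widetilde W_{(i)}^s-\widetilde W_{(j)}^s\|_\infty+2s^{-\Lambda-1}\big).$$
The upper limit as $i,j\to\infty$ is at most $2/s$, and $s$ is arbitrary. ∎

## 5. The Anderson Hamiltonian with Neumann boundary conditions

### 5.1 Construction of the operator

*Proof of Theorem 1.4.* Take $c_\varepsilon=\sum_kc_k$ and $b_\varepsilon=\sum_kb_k$ from Proposition 3.4. If $\delta>1/2$, then $k\theta>1$ for all $k\ge2$, which proves (d).

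Let $Z=1+\max_{k\le N}[\![\lim_{\varepsilon\downarrow0}W_k]\!]$ and $m_0=C_0Z^{N+1}$. By Corollary 3.5,
$$\mathbb E\,m_0^p\lesssim L^d\qquad\text{for every }p<\infty. \tag{5.1}$$

Every sequence $\varepsilon_i\to0$ has a subsequence along which $W_1,\dots,W_N$ converge almost surely in the norms $[\![\cdot]\!]$. Along it, the hypotheses of Proposition 4.2 eventually hold with this $Z$. Note that $k\zeta>1/2$ means $k\theta>2$, in which case $V_k=0$.

We obtain uniformly convergent solutions of (1.3) at mass $m_0$. Lemma 4.1 then gives the convergence of the Neumann and Dirichlet operators and of their eigenvalues. It also gives the descriptions of the limits in (b) and (c).

Two such subsequences, even with different mollifiers, can be interlaced, because the limits of the $W_k$ agree. So the limiting operators agree almost surely. This proves convergence in probability and independence of $\rho$. ∎

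### 5.2 Three-dimensional white noise

Here $D=U$, $\delta=1/2$ and $\theta\in(1/3,1/2)$. Only $b_2$ can be nonzero, and we first replace it by a more explicit choice. Let $\gamma_\varepsilon=\rho_\varepsilon*\rho_\varepsilon(-\cdot)$ and
$$q^m(x)=\mathbb E[\xi_\varepsilon(x)W_1^m(x)]=\int_UG_m(x,y)\gamma_\varepsilon(x-y)\,dy.$$

**Lemma 5.1.** *Proposition 3.4 remains true with $b_2=S(q^1-\bar q^1)$. Moreover, $|q^1-\bar q^1|\lesssim1/d_U$, and $q^1-\bar q^1$ converges pointwise in $U$ to a limit independent of $\rho$.*

*Proof.* Testing the equation for $W_1$ with $W_1\psi$ gives
$$G_m|\nabla W_1|^2=G_m(\xi_\varepsilon W_1)-\tfrac12(I+mG_m)W_1^2.$$
Therefore
$$\mathbb E(W_2-\bar W_2)=G_m[q^m-\bar q^m-b_2\sigma]-\tfrac12(I+mG_m)\,\mathbb E(W_1^2-\bar W_1^2). \tag{5.2}$$
By the case $k=1$, the last term has boundary order $2\theta$ and converges.

For $x\in U$ and $y\in\mathbb R^3$ we have
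$$|\mathbf 1_U(y)p_t(x,y)-\bar p_t(x,y)|\lesssim(1\wedge t)^{-3/2}e^{-c\,d_U(x)^2/t}.$$
This follows from (2.3) if $d_U(x)^2\le t$ or $|x-y|\ge d_U(x)/2$. Otherwise $y\in U$ and $d_U(y)\ge d_U(x)/2$. Then the difference solves the heat equation in $(t,x)$ with zero initial data, and the maximum principle and (2.3) give the bound.

Put $g^s=\partial_s(q^s-\bar q^s)$. Integrating the last estimate against $te^{-st}|\gamma_\varepsilon(x-y)|\,dy\,dt$ gives
$$|g^s|\lesssim s^{-1/2}e^{-\eta\sqrt s\,d_U}.$$
By dominated convergence, $g^s$ has a pointwise limit independent of $\rho$. Also $|g^s|\lesssim_\varepsilon s^{-2}$ and $q^m-\bar q^m=-\int_m^\infty g^sds$. This proves the claims about $q^1-\bar q^1$.

Lemma 3.3 with $a=2\theta$ now controls the first term in (5.2). So the conclusion of Proposition 3.4 holds for $k=2$. The later steps of the induction use only this conclusion and the boundedness of $b_2$ for fixed $\varepsilon$. ∎

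**Lemma 5.2.** *Let $U$ be piecewise regular. There is a bounded function $A_\rho$, constant if $\rho$ is radial, such that $b_2-\frac{|\log\varepsilon|}{8\pi}-A_\rho(\nu)$ converges in $L^2(\sigma)$ to a limit independent of $\rho$.*

*Proof.* *Step 1: the half-space.* Let $\Gamma(y)=1/(4\pi|y|)$. For $\tau>0$ and a unit vector $\nu$, put
$$Q(\tau,\nu)=\int_{y\cdot\nu<0}\big(\Gamma(y+\tau\nu)+\Gamma(y-\tau\nu)\big)\gamma_1(y+\tau\nu)\,dy-\int\Gamma\gamma_1.$$
Since $\gamma_1$ is a Schwartz function with integral one, $Q$ is bounded, and $Q=1/(8\pi\tau)+O(\tau^{-2})$ as $\tau\to\infty$, uniformly in $\nu$. Define
$$A_\rho(\nu)=\lim_{T\to\infty}\Big(\int_0^TQ(\tau,\nu)\,d\tau-\frac{\log T}{8\pi}\Big).$$
If $\rho$ is radial, $Q$ does not depend on $\nu$.

*Step 2: comparison with the tangent half-space.* Fix $z\in\partial U\cap C_j$ at which (1.2) holds, and write $\nu=\nu(z)$ and $r=r(z)$. For $x=z+te_j\in\operatorname{supp}\chi_j$ with $t>0$, put $\tau=t|e_j\cdot\nu|$, which is comparable to $t$. We claim that
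$$\big|q^1(x)-\bar q^1-\varepsilon^{-1}Q(\tau/\varepsilon,\nu)\big|\lesssim t^{-1}\min\{1,t/r\}^\alpha. \tag{5.3}$$
For $t\ge cr$ this follows from Lemma 5.1 and $|Q|\lesssim1/\tau$. So let $t<cr$, with $c$ small.

Let $H=\{(y-z)\cdot\nu<0\}$ and let $x^*$ be the reflection of $x$ in $\partial H$. Integrating (1.2) in a chart shows that $\partial U$ and $U\triangle H$ lie in
$$\Sigma=\{y:|(y-z)\cdot\nu|\le Cr^{-\alpha}|y-z|^{1+\alpha}\}.$$
For $y\in\Sigma$, both $|x-y|$ and $|x^*-y|$ are $\gtrsim t+|y-z|$. In particular $x^*\notin\overline U$.

Put $P(y)=\Gamma(x-y)+\Gamma(x^*-y)$, so that $\nu\cdot\nabla P=0$ on $\partial H$. For $w\in\partial U$,
$$|\nu(w)\cdot\nabla P(w)|\lesssim r^{-\alpha}(t+|w-z|)^{\alpha-2}.$$
For $|w-z|\le cr$, this follows from (1.2) by comparing $w$ with its projection on $\partial H$. For other $w$ it follows from $|\nabla P(w)|\lesssim(t+|w-z|)^{-2}$.

Green's formula gives $G_1(x,\cdot)=P-G_1[P+(\partial_\nu P)\sigma]$, where $\partial_\nu P$ is the normal derivative on $\partial U$. By (2.3), $G_1(y,w)\lesssim|y-w|^{-1}$. Hence, for $y\in U$,
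$$|G_1(x,y)-P(y)|\lesssim1+r^{-\alpha}\int_{\partial U}\frac{(t+|w-z|)^{\alpha-2}}{|y-w|}\,d\sigma(w)\lesssim r^{-\alpha}t^{\alpha-1}.$$
Also $\bar G_1(x,y)-\Gamma(x-y)$ is bounded.

Finally, $|\gamma_\varepsilon(y)|\lesssim|y|^{-3}$ and $|\Sigma\cap B(z,R)|\lesssim r^{-\alpha}R^{3+\alpha}$. So replacing $U$ by $H$ in $\int_UP(y)\gamma_\varepsilon(x-y)dy$ costs at most a multiple of
$$\int_\Sigma(t+|y-z|)^{-4}dy\lesssim r^{-\alpha}t^{\alpha-1}.$$
After these replacements, $q^1(x)-\bar q^1$ becomes $\varepsilon^{-1}Q(\tau/\varepsilon,\nu)$ by scaling. This proves (5.3).

*Step 3: integration.* The difference in (5.3) converges pointwise to a limit independent of $\rho$. The integral of its bound over $0<t<\operatorname{diam}U$ is $\lesssim1+|\log r(z)|$, which lies in $L^2(\sigma)$. So its contribution to $b_2$ converges in $L^2(\sigma)$.

The remaining contribution to $b_2(z)$ is
$$\int_0^\infty\phi_z(\tau)\,\varepsilon^{-1}Q(\tau/\varepsilon,\nu)\,d\tau,\qquad\phi_z(\tau)=\sum_j\mathbf 1_{C_j}(z)\chi_j\Big(z+\frac{\tau e_j}{|e_j\cdot\nu|}\Big).$$
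The functions $\phi_z$ are uniformly Lipschitz, have uniformly bounded support, and satisfy $\phi_z(0)=1$. The error in replacing $\phi_z$ by $\mathbf 1_{[0,1]}$ therefore converges boundedly to $\int_0^\infty(\phi_z-\mathbf 1_{[0,1]})\frac{d\tau}{8\pi\tau}$. What is left is
$$\int_0^{1/\varepsilon}Q(\tau,\nu)\,d\tau=\frac{|\log\varepsilon|}{8\pi}+A_\rho(\nu)+O(\varepsilon).\qquad∎$$

*Proof of Theorem 1.5.* Repeat Section 5.1 with $b_2$ from Lemma 5.1. By Lemma 5.2, the boundary coefficients in (a) and (b) differ from $b_2$ by terms that converge in $L^2(\sigma)$. In case (b) the limit of this difference is independent of $\rho$. Both parts now follow from Lemma 4.1.

For (c), work along an almost surely convergent subsequence, and let $W$ be the solution of (1.3) for the given $\varepsilon$. The form of $\mathcal H_\varepsilon^{\mathrm N,U}[0]$ at $u=e^W$ equals
$$-m_0\int_UWe^{2W}-\int_{\partial U}b_2e^{2W}d\sigma.$$
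Since $|W|\le1$, this tends to $-\infty$ by Lemma 5.2, while $\|u\|_{L^2}$ stays bounded. ∎

### 5.3 Integrated density of states

*Proof of Theorem 1.6.* By Theorem 1.4, both operators on $D=U_L$ come from the same expression $\mathcal E=\mathcal E_{m_0,W}$, with $|W|\le1$. The first inequality follows from the min-max principle.

For the second, put $\varphi=\min\{\pi/2,\sqrt\mu\,(d_D-1)_+\}$. Expanding the gradients gives
$$\mathcal E(u\sin\varphi)+\mathcal E(u\cos\varphi)\le\mathcal E(u)+\mu\|u\|_{L^2}^2.$$
The map $u\mapsto(u\sin\varphi,u\cos\varphi)$ is an $L^2$ isometry. Its first component lies in $e^WH_0^1(D)$. Its second is supported in $\{d_D\le R\}$, where $R=1+\pi/(2\sqrt\mu)$. By the min-max principle,
$$\boldsymbol N^{\mathrm N}(U_L,\lambda)\le\boldsymbol N^{\mathrm D}(U_L,\lambda+\mu)+n_L.$$
Here $n_L$ is the largest dimension of a space of functions $v\in H^1(D)$, supported in $\{d_D\le R\}$, on which
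$$\int|\nabla v|^2\le A\int v^2,\qquad A=e^4(|\lambda|+\mu+m_0).$$

For small $r$, cover this layer by $O(L^{d-1}r^{-d})$ subsets of $D$ with bounded overlap, each a uniformly bi-Lipschitz image of a cube of side $r$. If $v$ has mean zero on each subset, Poincaré's inequality gives $\int v^2\le Cr^2A\int v^2$. For $r=cA^{-1/2}$ this forces $v=0$. Hence $n_L\lesssim L^{d-1}A^{d/2}$, with a constant depending on $\mu$.

By (5.1) and the Borel–Cantelli lemma, almost surely $m_0=O(L^{\kappa})$ along $L\in\mathbb N$ for every $\kappa>0$. This completes the proof. ∎

## Appendix A. Estimates for Green's functions

By dilation we may assume $m=1$. The domains $U_L$, $L\ge1$, have boundary charts of a fixed size with a fixed Lipschitz constant.

### A.1 Proof of Lemma 2.2

*Measures as divergences.* Let $\mu$ be supported in a unit ball, with $|\mu|(B(y,r))\le r^{d-2+\beta}$ for all balls. The gradient of its Newtonian potential gives $\mu=\operatorname{div}F_\mu$ on $\mathbb R^d$, with
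$$|F_\mu(x)|\lesssim\int|x-y|^{1-d}d|\mu|(y).$$
Consider a ball $B_r$ with $r\le1$. The part of $\mu$ outside $B_{2r}$ contributes $O(r^{\beta-1})$ pointwise on $B_r$. By Cauchy–Schwarz, the square of the other contribution is at most a multiple of
$$\int_{B_{2r}}|x-y|^{2-d-\beta/2}d|\mu|(y)\int_{B_{2r}}|x-y|^{-d+\beta/2}d|\mu|(y).$$
The first factor is $O(r^{\beta/2})$. The integral of the second over $x\in B_r$ is $O(r^{d-2+3\beta/2})$. Thus $\int_{B_r}|F_\mu|^2\lesssim r^{d-2+2\beta}$. By Sobolev extension, such a measure on $\overline D$ is a bounded functional on $H^1(D)$.

*Energy estimate.* For data supported in $B(y,1)$, the Lax–Milgram theorem gives a solution $u$. Test with $e^{2\varphi}u$, where $\varphi=\min\{|\cdot-y|/2,n\}$, and let $n\to\infty$. Since $|\nabla\varphi|\le1/2$,
$$\int_De^{|x-y|}(u^2+|\nabla u|^2)\,dx\lesssim(\|\mu\|_K+\|F\|_M)^2.$$
For general data, sum over a partition of unity. The sum converges because $\omega(y)\le\omega(x)e^{|x-y|/4}$, and it satisfies
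$$\|u\|_{H^1(B(x,2)\cap D)}\lesssim\omega(x)\big(\|\mu\|_{K,\omega}+\|F\|_{M,\omega}\big)=:\Theta.$$
Testing a solution of the homogeneous equation with cutoffs of $e^{-|x|}u$ proves uniqueness.

*Local regularity.* Near the boundary, flatten the Lipschitz graph and reflect evenly. By the first paragraph, near any point of $B_x$ we then have an interior equation
$$u-\operatorname{div}(\mathsf a\nabla u)=\operatorname{div}F',\qquad\int_{B_r}|F'|^2\lesssim\Theta^2r^{d-2+2\beta},$$
on a ball of fixed radius. The matrix $\mathsf a$ is bounded, measurable and uniformly elliptic.

Let $I_u(r)=\int_{B_r}(u^2+|\nabla u|^2)$. Let $v$ solve the homogeneous equation in $B_r$ with $u-v\in H_0^1(B_r)$. Then $I_{u-v}(r)\lesssim\Theta^2r^{d-2+2\beta}$.

The De Giorgi–Nash interior Hölder estimate [GT, Chapter 8] and Caccioppoli's inequality give $I_v(r')\lesssim(r'/r)^{d-2+2\beta_0}I_v(r)$ for $r'\le r$. Here $\beta_0\in(0,1)$ depends only on $d$ and the ellipticity. Hence
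$$I_u(r')\lesssim(r'/r)^{d-2+2\beta_0}I_u(r)+\Theta^2r^{d-2+2\beta}.$$
Choose $\beta<\beta_0$. Campanato's iteration [Gi, Chapter III, Lemma 2.1] then gives $I_u(r)\lesssim\Theta^2r^{d-2+2\beta}$. Morrey's Dirichlet growth theorem gives the $C^\beta$ bound. Together with the $L^2$ bound, this bounds the supremum. ∎

### A.2 Proof of Lemma 2.4

Put $\tau=s^{-1/2}$. On $\operatorname{supp}\chi_j$ we have $d_D(z+te_j)\gtrsim t$, so $\|Sg\|_\infty\lesssim\tau$ for every $\tau>0$. The first estimate follows from (2.1) and Lemma 2.2.

From now on $\tau\le1$. For $r\le1$ we have $|B(y,r)\cap\{d_D<t\}|\lesssim tr^{d-1}$. Hence $|g|_{K,x}\lesssim\tau e^{-\eta d_D(x)/2}$, which gives the second estimate. We prove the third in three steps.

*Step 1: energy in a boundary layer.* Let $u$ solve $(1-\Delta)u=0$ with Neumann conditions in $B(y,Cr)\cap D$, where $r$ is small and $C$ is a large constant. We claim that
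$$\int_{B(y,r)\cap D\cap\{d_D<t\}}|\nabla u|^2\lesssim\min\{1,t/r\}\,r^{d-2}\sup_{B(y,Cr)\cap D}u^2. \tag{A.1}$$
For $t\gtrsim r$ this is Caccioppoli's inequality. Otherwise we may assume that the ball lies in a boundary chart with inward direction $e$.

Let $\chi\ge0$ be a cutoff at scale $r$ that equals one on $B(y,r)$, and let $u_t=u(\cdot+te)$. Test the equation with $\chi(u_t-u)$ and use $2\nabla u\cdot\nabla(u_t-u)\le|\nabla u_t|^2-|\nabla u|^2$. This gives
$$\tfrac12\int_D\chi\big(|\nabla u|^2-|\nabla u_t|^2\big)\le\int_D(u_t-u)(\nabla u\cdot\nabla\chi+\chi u).$$
By the difference quotient bound and Caccioppoli's inequality, the right-hand side is $\lesssim(t/r)r^{d-2}\sup u^2$. After a change of variables, the left-hand side equals $\frac12\int_{D\setminus(D+te)}\chi|\nabla u|^2$, up to an error of the same size from translating $\chi$. Locally $D\setminus(D+te)$ contains $\{d_D<ct\}$. This proves (A.1).

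*Step 2: the Green's function in a layer.* By (2.3), $G_1(x,y)\lesssim|x-y|^{2-d-\kappa/2}e^{-c|x-y|}$. Cover $D\setminus\{x\}$ with bounded overlap by balls $B(y,r)$, where $r=c\min\{1,|x-y|\}$. On each ball, (A.1) and Cauchy–Schwarz give
$$\int_{B(y,r)\cap D\cap\{d_D<t\}}|\nabla G_1(x,\cdot)|\lesssim\min\{r,t\}\,r^{-\kappa/2}e^{-c|x-y|}\le t^{1-\kappa}r^{\kappa/2}e^{-c|x-y|}.$$
Summing over the balls, we obtain for all $t>0$
$$\int_{D\cap\{d_D<t\}}|\nabla G_1(x,\cdot)|\lesssim t^{1-\kappa}. \tag{A.2}$$

*Step 3: conclusion.* Define
$$F(y)=\sum_j\mathbf 1_{C_j}(y)\,e_j\int_0^\infty(\chi_jg)(y+te_j)\,dt,\qquad g_0=\Big(1-\sum_j\chi_j\Big)g.$$
Then $|F|\lesssim\tau e^{-cd_D/\tau}$ and $|g_0|\lesssim e^{-c/\tau}\lesssim\tau^2$. The fundamental theorem of calculus along the lines $z+te_j$ gives, for $\psi\in W^{1,1}(D)$,
$$\int_Dg\psi-\int_{\partial D}(Sg)\psi\,d\sigma=\int_DF\cdot\nabla\psi+\int_Dg_0\psi.$$
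Take $\psi=G_1(x,\cdot)$. By (A.2), $|G_1[g-(Sg)\sigma]|\lesssim\tau^{2-\kappa}$.

The first two estimates of the lemma bound the same function by $\tau e^{-\eta'd_D}$. A weighted geometric mean of the two bounds is at most $\tau^{2-2\kappa}e^{-\kappa\eta'd_D}$. Undoing the dilation gives the third estimate. ∎
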